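# Linear Balancing Sets Below the Random-Coding Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear subspace of $\mathrm{GF}(2)^n$ is a balancing set if each of its cosets contains a word of Hamming weight $n/2$. Mazumdar, Roth, and Vontobel placed the smallest dimension of such a subspace between $\log_2 n$ and $\lceil\frac32\log_2 n\rceil$, the upper bound being the random-coding bound for covering codes. It is shown that the coefficient $\frac32$ is not optimal: dimension $(\frac32-c)\log_2 n$ suffices for an absolute constant $c>0$ and all large even $n$. A corresponding improvement is obtained for almost-balancing sets. The main tool is a small-ball estimate for random linear codes of logarithmic dimension, which holds simultaneously for all well-spread real weightings of the coordinates.

## 1. Introduction

Throughout, $\mathbb F=\mathrm{GF}(2)$, the length $n$ is even, and logarithms are to base 2. For an integer $\lambda\ge0$, a set $\mathcal C\subseteq\mathbb F^n$ is *$\lambda$-almost-balancing* if every word of $\mathbb F^n$ is at Hamming distance between $n/2-\lambda$ and $n/2+\lambda$ from some word of $\mathcal C$. When $\lambda=0$, it is a *balancing set*.

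Knuth [8] used a balancing set of size $n$ to encode data into balanced words, and Alon *et al.* [1] proved that no smaller one exists. In order to combine balancing with error correction, Mazumdar, Roth, and Vontobel [9] required $\mathcal C$ to be linear. Write
$$Y=\frac{\sqrt n}{2\lambda+1}.$$
For $\lambda=O(\sqrt n)$, their bounds on the smallest dimension are
$$\tfrac12\log n+\log Y\qquad\text{and}\qquad \log n+\log Y+O(1).$$
The upper bound comes from Goblick's method [6], the standard tool for linear covering problems (see [4, §12.3] and, for recent developments, [5]). To our knowledge, its leading term has not been improved.

Our main result, proved in Section 2, replaces $\log Y$ in the upper bound by $(1-c)\log Y$. In particular, linear balancing sets can be smaller than $n^{3/2}$ by a power of $n$.

The saving comes from repeating coordinates. Goblick's bound is the product of $\sqrt n$, the range over which the imbalance of a word varies, and $n$, the logarithm of the number of words to be balanced. If all codewords are constant on blocks of length $b$, then only the block sums of a word matter. The first factor grows to $\sqrt{nb}$, but the second drops to about $n/b$.

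The difficulty is that the block sums are arbitrary integer weights. Goblick's argument treats one pattern of magnitudes at a time, and its failure probability is far too large for a union bound. Section 3 shows that a random linear code of logarithmic dimension handles all well-spread weights at once. The proof rests on an exponential-sum estimate, which is established in Section 4.

We identify binary words with vectors of signs. A *generator* of length $T$ and dimension $k$ is a linear map $G:\mathbb F^k\to\mathbb F^T$, not necessarily injective. For $u\in\mathbb R^T$ let
$$G[u](x)=\sum_{i=1}^T u_i(-1)^{G(x)_i}.$$
The image of $G$ is $\lambda$-almost-balancing exactly when every sign vector $y$ has an $x$ with $|G[y](x)|\le2\lambda$. Unless indicated otherwise, expectations are over a uniform $x$. We write $\|\cdot\|$ for the Euclidean norm and $\mathbf e(u)=\exp(2\pi\mathrm iu)$. Other notation is local to each section.

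## 2. Existence result

**Theorem 2.1.** *There is an absolute constant $c>0$ with the following property. For every $\eta>0$, all sufficiently large even $n$, and every integer $0\le\lambda\le n^{1/2-\eta}$, there is a linear $\lambda$-almost-balancing set in $\mathbb F^n$ of dimension at most*
$$\log n+(1-c)\log Y.$$
*In particular, there is a linear balancing set of dimension at most $(\frac32-\frac c2)\log n$.*

Call $w\in\mathbb R^J$ *spread* if the squares of any $\lfloor J^{0.9}\rfloor$ of its entries sum to at most $J^{-0.0001}\|w\|^2$. The next theorem is proved in Section 3.

**Theorem 2.2.** *There is an absolute integer $A\ge2$ such that, for every sufficiently large power of two $J$, some generator $G$ of length $J$ and dimension $A\log J$ has distinct coordinate functionals and satisfies*
$$\mathsf{Prob}\bigl\{|G[w](x)|\le J^{-0.01}\|w\|\bigr\}\ge J^{-0.011}\quad\text{for every spread }w.$$

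Let $J$ be the largest power of two with $J^A\le Y^{1/3}$, and fix $G$ as in Theorem 2.2. Put
$$R=J^{0.01},\quad M=J^A,\quad \Pi=\log^5n,\quad b=\lfloor R\rfloor,\quad m=\lceil n/(bJ)\rceil .$$
Let $N$ be the least power of two with $N\ge R^{0.1}m$, let $s$ be the least multiple of $M$ with $s\ge24\Pi n/R$, and let
$$\ell=\bigl\lceil \sqrt s\,JR^{1.1}(\log n)^2/M\bigr\rceil .$$
Since $R$ is at least a fixed power of $n$, and $\ell\ge\sqrt n/M$, we have for large $n$
$$\ell\ge\max\{8M,\,2\lambda+1\},\qquad \ell^2\le s/J,\qquad s/(JN)\le25\,\Pi R^{-0.1}.\tag{1}$$
Call $w\in\mathbb R^J$ *admissible* if $\mathsf{Prob}\{|G[w]|\le\sqrt s\}\ge R^{-1.1}$.

We use four lemmas, whose proofs follow that of the theorem.

**Lemma 2.3.** *There is a generator $P$ of length $m$ and dimension $\log N$ with the following property. If $c_1,\dots,c_J\in[-b,b]^m$ and $\sum_j\|c_j\|^2\le nb$, then $(P[c_j](x))_{j=1}^J$ is admissible for at least a fraction $1/(30\Pi)$ of all $x$.*

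**Lemma 2.4.** *Let $G'$ be the generator of length $s$ and dimension $\log M$ in which every linear functional occurs $s/M$ times. All but a fraction $\mathrm e^{-J}$ of the sign vectors $y$ have the following property: for every admissible $w\in\{-n,\dots,n\}^J$ there is an $x'$ with $|G[w](x')+G'[y](x')|\le\ell$.*

**Lemma 2.5.** *There is a generator $G''$ of length $\ell^2$ and dimension $\log(R^{0.1}\ell/(2\lambda+1))+O_\eta(1)$ for which all but a fraction $1/n$ of the sign vectors $y$ have the following property: for every integer $u\equiv\ell\pmod2$ with $|u|\le\ell$ there is an $x''$ with $|G''[y](x'')-u|\le2\lambda$.*

**Lemma 2.6.** *Let $U\subseteq\mathbb F^d$ have density at most $\mu$, and let $D>0$. There is a generator $L$ of length $d$ and dimension $\log N$ such that, for every $y\in\mathbb F^d$,*
$$\mathsf{Prob}\{y+L(x)\in U\}\le(d/N+\mu\mathrm e^D)/D.$$

**Proof of Theorem 2.1.** Apply Lemma 2.6 to the exceptional set of Lemma 2.4 with $D=J$, and to that of Lemma 2.5 with $D=1$. Call the resulting generators $L'$ and $L''$. By (1), both probabilities are $O(\Pi R^{-0.1})$.

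Set aside $s$ *coarse* coordinates and $\ell^2$ *fine* coordinates. Divide the rest into $Jm$ blocks of size at most $b$, possibly empty, indexed by pairs $(j,i)$. The codeword associated with $(x,x',x'')$ equals

- $P(x)_i+G(x')_j$ on every coordinate of block $(j,i)$;
- $L'(x)+G'(x')$ on the coarse coordinates;
- $L''(x)+G''(x'')$ on the fine coordinates.

This defines a linear code. Given a sign vector, let $c_{j,i}$ be its sum over block $(j,i)$, so that $\sum c_{j,i}^2\le nb$. Since $\Pi R^{-0.1}=o(1/\Pi)$, we can choose $x$ such that $w=(P[c_j](x))_j$ is admissible and neither the shifted coarse part nor the shifted fine part is exceptional.

The blocks contribute $G[w](x')$ to the signed sum. By Lemma 2.4, some $x'$ makes the joint contribution of the blocks and the coarse part at most $\ell$ in absolute value. This contribution is a sum of $n-\ell^2$ signs, so it has the parity of $\ell$. By Lemma 2.5, some $x''$ cancels it to within $2\lambda$.

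The number of codewords is at most
$$N\cdot M\cdot O_\eta\!\left(\frac{R^{0.1}\ell}{2\lambda+1}\right)\le nYR^{-0.2}(\log n)^{O(1)}.$$
As $R\ge\frac12Y^{1/(300A)}$, we may take $c=1/(2000A)$. ∎

**Proof of Lemma 2.3.** Rudelson and Vershynin [13] showed that a random set of $m$ rows of the $N\times N$ Walsh–Hadamard matrix is, after normalization, a restricted isometry of order $\Omega(m/\log^4N)$. In particular, there is a generator $P$ with distinct coordinate functionals such that
$$\sum_{x\in X}P[c](x)^2\le4m\|c\|^2\quad\text{for all $c$ and all }|X|\le m/\Pi .$$
Split $w_j=P[c_j]$ as $w_j'+w_j''$, where $w''_j$ keeps the $\lfloor m/\Pi\rfloor$ values of largest magnitude. With $\sigma^2=\sum\|c_j\|^2$ we get
$$w'_j(x)^2\le5\Pi\|c_j\|^2,\qquad \mathsf E\|w''\|^2\le4R^{-0.1}\sigma^2,\qquad \mathsf E\|w'\|^2\ge\sigma^2/2.$$
Thus $\|w'\|^2\ge\sigma^2/4$ with probability at least $1/(20\Pi)$. By Markov's inequality, with probability at least $1/(30\Pi)$ we have both
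$$\sigma^2/4\le\|w\|^2\le6\Pi\sigma^2\quad\text{and}\quad\|w''\|^2\le R^{-0.05}\sigma^2 .$$

Consider such a $w$. If $\sigma^2<nb/R^2$, then $4\|w\|^2\le s$, and $w$ is admissible by Chebyshev's inequality. Otherwise, since $\|c_j\|^2\le2nb/J$, the squares of any $\lfloor J^{0.9}\rfloor$ entries of $w$ sum to at most $(J^{-0.0005}+10\Pi J^{-0.08})\sigma^2$. Hence $w$ is spread. As $\|w\|/R\le\sqrt s$, it is admissible by Theorem 2.2. ∎

**Proof of Lemma 2.4.** Tusnády's inequality (see [3]) couples a sum of $d$ independent signs with $\sqrt d\,Z$, where $Z$ is standard normal, with error at most $2+Z^2/4$. Apply it independently to the sums of a random $y$ over the $M$ classes of equal coordinates. Except with probability $\mathrm e^{-M}$ we have $\sum Z^2\le8M$. Then $G'[y]$ is everywhere within $4M\le\ell/2$ of a Gaussian function whose $M$ values are, by orthogonality, independent of variance $s$.

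Fix an admissible $w$. At each of at least $MR^{-1.1}$ points, the Gaussian value lies within $\ell/2$ of $-G[w]$ with probability $\Omega(\ell/\sqrt s)$. All these events fail with probability $\exp(-\Omega(J\log^2n))$. Sum over the at most $(2n+1)^J$ choices of $w$. ∎

**Proof of Lemma 2.5.** We sharpen the second-moment argument of [9, Lemma 3.2]. Put $T=\ell^2$. By random choice, there is a linear code of length $T$ and size $\Theta(R^{0.1}\ell/(2\lambda+1))$ that contains a word of odd weight and has all its nonzero weights within $T^{2/3}$ of $T/2$. For a random $y$, let $X$ count the codewords whose signed sum is within $2\lambda$ of $u$. Then $\mathsf EX=\Omega(R^{0.1})$.

Let $p_d$ be the law of a sum of $d$ independent signs. Let $u_1,u_2$ have the parity of $T$ and absolute value at most $2\ell$. Two distinct codewords at distance $d$ give the sums $u_1,u_2$ with probability
$$p_d\Bigl(\frac{u_1-u_2}2\Bigr)\,p_{T-d}\Bigl(\frac{u_1+u_2}2\Bigr).$$
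This vanishes for one parity of $d$. For the other, it equals $(2+O(T^{-1/3}))\,p_T(u_1)p_T(u_2)$ by Stirling's formula. Half of the codewords have each parity, so
$$\operatorname{Var}X\le\mathsf EX+O(T^{-1/3})(\mathsf EX)^2.$$
Hence $Q_u=\mathsf{Prob}\{X=0\}=O(R^{-0.1})$.

After adjoining $q$ random words to the basis, the expected fraction of $y$ that fail for some $u$ is at most $\sum_uQ_u^{q+1}$. This is below $1/n$ for some $q=O_\eta(1)$. ∎

**Proof of Lemma 2.6.** This is Goblick's argument with an exponential potential. Let $F_0=\exp(D\cdot1_U)$ and $F_{i+1}(y)=F_i(y)F_i(y+z_i)$. By averaging, choose $z_i$ so that $\mathsf EF_{i+1}\le(\mathsf EF_i)^2$. Then
$$\max F_{\log N}\le2^d(\mathsf EF_0)^N\le\exp(d+N\mu\mathrm e^D).$$
Take $L(x)=\sum x_iz_i$. ∎

**Remark 2.1.** The constant $c$ is very small, and the construction is not explicit. The best coefficient of $\log n$ remains undetermined.

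## 3. Weighted sums along a random linear code

In this section we prove Theorem 2.2. Let $k=A\log J$, and let $a_1,\dots,a_J$ be independent and uniform in $\mathbb F^k$. Write
$$\chi_i(x)=(-1)^{a_i\cdot x},\qquad g_v=\sum_iv_i\chi_i .$$
For an index set $S$, the vector $v_S$ agrees with $v$ on $S$ and vanishes on the complement $\bar S$.

**Remark 3.1.** The sums $g_w$ need not look Gaussian at all scales. Modulo $2^j$, each character is a polynomial of degree less than $j$ in the bits of $x$. By the pigeonhole principle, some $w\in\{0,\pm1\}^J$ with $\Omega(J)$ nonzero entries has all values of $g_w$ divisible by $2^j=J^{\Omega(1)}$.

The following lemma excludes such behavior at the scales that concern us. It is proved in Section 4.

**Lemma 3.1.** *There is an absolute constant $C_0$ such that the following holds for every $B>0$, every sufficiently large $A$, and all large $J$. Fix $H:\mathbb F^k\to\mathbb C$ with $|H|\le1$, and integers $\sqrt J\le t\le J$ and $1\le d\le\log J$. Let $v$ have exactly $t$ nonzero entries, each satisfying*
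$$\sqrt{C_0d/t}\le|v_i|\le J^{-1/4}.$$
*Then, except with probability $J^{-Bt}$ over the corresponding $a_i$,*
$$|\mathsf E\,H\mathbf e(g_v)|\le2^{-d}\,\mathsf E|H|+J^{-10}.\tag{2}$$

Let $\Delta(u)=\max\{0,1-|u|\}$. A *grid vector* has entries in $J^{-20}\mathbb Z\cap[-2,2]$. A *probe on* $U\subseteq\{1,\dots,J\}$ is a function
$$H=q\cdot\mathbf e(g_v)\prod_{l=1}^{L}\Delta\bigl(g_{u_{I_l}}/\tau_l\bigr).$$
Here $0\le L\le\log J$, the sets $I_1\subseteq\dots\subseteq I_L$ lie in $U$, and the $\tau_l$ are powers of two in $[1/J,2]$. The factor $q$ is either $1$ or $g_c^2/(4J)$ with $\|c\|\le2$, and $u,v,c$ are grid vectors supported on $U$. Thus $|H|\le1$.

**Lemma 3.2.** *For every $\delta>0$ there is an $A$ such that, with probability $1-o(1)$, the $a_i$ are distinct and the following hold for every integer $t\ge J^{0.8}$ and every probe $H$ on a set $U$ with $|U|\le t$.*

*(a) There is a set $S$ with $|S|\le\delta t$ such that every $c$ vanishing on $U$ satisfies*
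$$\bigl|\mathsf EHg_c^2-\|c_{\bar S}\|^2\,\mathsf EH-\mathsf EHg_{c_S}^2\bigr|\le J^{-9}\|c\|^2 .$$

*(b) For every grid vector $v$ supported on at most $t$ indices outside $U$, there is a subset $S$ of its support with $|S|\le\delta t$ and*
$$\Bigl|\mathsf EH\mathbf e(g_{v_{\bar S}})-\mathsf EH\cdot\prod_{i\notin S}\cos2\pi v_i\Bigr|\le J^{-9}.$$

*(c) Inequality (2) holds whenever $v$ is a grid vector whose support avoids $U$ and has size in $[\delta t,t]$, and $v,d$ satisfy the conditions of Lemma 3.1 for that support size.*

We will expose the weights in layers, from large to small, conditioning each partial sum to be near zero. Fix $\kappa=10^{-5}$ and $\tau=J^{-0.01}$. Choose constants
$$K,\quad\Lambda_0,\quad D,\quad1/\delta',\quad1/\delta$$
in this order, each sufficiently large in terms of the earlier ones, with $K$ and $D$ powers of two. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ do not depend on these choices. Fix $a_1,\dots,a_J$ as in Lemma 3.2.

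Let $w$ be a spread unit vector. Round it to the grid, and relabel so that $|w_1|\ge|w_2|\ge\cdots$, with $w_i=0$ for $i>J$. Phase vectors (modulo 1) and unit vectors $c$ will also be rounded to the grid without comment. Each such rounding changes an expectation by $O(J^{-17})$.

For a power of two $t$, put $\rho(t)=|w_t|\sqrt t\le2$, and call $t$ *regular* if $|w_{2t}|\ge|w_t|/4$. Let $t_0$ be the largest power of two not exceeding $J^{0.9}$. For $l\ge1$, define
$$\omega_l=\max_{t\ge2t_{l-1}}\rho(t)t^{-\kappa},$$
where $t$ ranges over powers of two. Let $t_l^*$ attain the maximum, put $\rho_l=\rho(t_l^*)$, and let $t_l$ be the least regular power of two with $t_l\ge Kt_l^*$.

Since $w$ is spread, $\rho(t_0)^2\le2J^{-10\kappa}$, while $\sum_{t\ge t_0}\rho(t)^2\ge\frac12$. Hence $\omega_1>J^{-2\kappa}\ge\rho(t_0)$. Let $L\ge1$ be the first index with $\omega_{L+1}\le\tau J^{-2\kappa}$. Then $K^{L-1}\le2J^{0.1}$. The regularity of $t_{l-1}$, or the bound on $\rho(t_0)$ when $l=1$, gives
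$$|w_i|=O(\omega_l\,i^{\kappa-1/2})\qquad(i>t_{l-1},\ 1\le l\le L+1).\tag{3}$$
No power of two $t\in[Kt_l^*,t_l)$ is regular. So for such $t$,
$$\rho(2t)\le\tfrac12\rho(t),\qquad\sum_{t<i\le t_l}|w_i|\le2t|w_t|,\qquad\sum_{t<i\le t_l}w_i^2\le2\rho(t)^2.\tag{4}$$
Consequently $\sigma_l^2=\sum_{t_{l-1}<i\le t_l}w_i^2$ satisfies
$$\rho_l^2/2\le\sigma_l^2=O(K^{2\kappa}\rho_l^2).\tag{5}$$

Let $\tau_l$ be $\min\{\rho_l,\rho_{l+1}\}$ for $l<L$, and $\tau J^{-2\kappa}$ for $l=L$, in both cases rounded down to a power of two. For $0\le l\le L$ define
$$W_l=\sum_{i\le t_l}w_i\chi_i,\qquad H_l=\prod_{j=1}^l\Delta(W_j/\tau_j),\qquad p_l=\mathsf EH_l,\qquad\mathsf E_lF=\frac{\mathsf EH_lF}{p_l}.$$
We prove by induction that
$$p_l\ge K^{-2\kappa}(\tau_l/\rho_l)\,p_{l-1}\qquad(l\ge1),\tag{6}$$
and that, for every $c$ supported beyond $t_l$,
$$\mathsf E_lg_c^2\le\mathcal N_l(c):=2\|c\|^2+\delta't_l\|c\|_\infty^2 .\tag{7}$$
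Inequality (7) says that the conditioning has not made the later layers large. It holds for $l=0$ by orthogonality.

We have $1\ge\tau_l/\rho_l\ge\omega_{l+1}/(2\omega_l)$ for $l<L$, and $1\ge\tau_L/\rho_L\ge\tau J^{-3\kappa}/(2\omega_L)$. The product telescopes. Therefore (6), for all indices up to $l$, implies
$$p_l\ge\tau J^{-4\kappa}\ge1/J.\tag{8}$$

In the next two lemmas, $1\le l\le L$, the induction hypothesis is assumed up to $l-1$, and $\Lambda=|\theta|\rho_l$.

**Lemma 3.3.** *If $|\theta|\le J^{0.1}$ and $c$ is supported beyond $t_l$, then*
$$|\mathsf E_{l-1}\mathbf e(\theta W_l)|=O\bigl((1+\Lambda)^{-3}\bigr),\qquad|\mathsf E_{l-1}g_c^2\,\mathbf e(\theta W_l)|=O\bigl((1+\Lambda)^{-3}\bigr)\mathcal N_{l-1}(c).$$

**Lemma 3.4.** *If $\Lambda\le\Lambda_0$, then*
$$\bigl|\mathsf E_{l-1}\mathbf e(\theta W_l)-\mathrm e^{-2\pi^2\theta^2\sigma_l^2}\,\mathsf E_{l-1}\mathbf e(\theta W_{l-1})\bigr|\le\Lambda_0^{-2}.$$

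**Proof of Theorem 2.2.** Write $\Delta(u/\tau_l)=\int\phi(\theta)\mathbf e(\theta u)\,d\theta$, where the Fejér kernel satisfies $0\le\phi(\theta)\le\min\{\tau_l,1/(\tau_l\theta^2)\}$. Its mass on $|\theta|>J^{0.1}$ is $o(\tau_l/\rho_l)$. With $Z$ an independent standard normal variable, Lemmas 3.3 and 3.4 and (5) give
$$\frac{p_l}{p_{l-1}}=\mathsf E_{l-1}\mathsf E_Z\,\Delta\Bigl(\frac{W_{l-1}+\sigma_lZ}{\tau_l}\Bigr)+O\Bigl(\frac{\tau_l}{\Lambda_0\rho_l}\Bigr).$$
Under $\mathsf E_{l-1}$, the event $|W_{l-1}|\le\rho_l$ has probability at least $\frac12$. For $l\ge2$ it is certain, and for $l=1$ this follows from $\mathsf EW_0^2\le2J^{-10\kappa}=o(\rho_1^2)$. The main term is therefore $\Omega(\tau_l/\sigma_l)=\Omega(K^{-\kappa}\tau_l/\rho_l)$, which proves (6).

Integrating the second estimate of Lemma 3.3 and dividing by (6), we obtain
$$\mathsf E_lg_c^2\le\sqrt K\,\mathcal N_{l-1}(c)$$
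for all $c$ supported beyond $t_l$. Now apply Lemma 3.2(a) to $H_l$, and use the last bound only on $c_S$:
$$\mathsf E_lg_c^2\le2\|c\|^2+\sqrt K\,(2\delta t_l+\delta't_{l-1})\|c\|_\infty^2 .$$
Since $t_l\ge2Kt_{l-1}$, this proves (7) and completes the induction.

Finally, let $c$ be the part of $w$ beyond $t_L$. By (3), $\mathcal N_L(c)=O(\omega_{L+1}^2J^{2\kappa})=o(\tau^2)$. Also $|W_L|\le\tau_L=o(\tau)$ on the support of $H_L$. Hence $|g_w|\le\tau/2$ with probability at least $\frac12$ under $\mathsf E_L$. As $H_L\le1$, the unconditional probability is at least $p_L/2\ge J^{-0.011}$, by (8). Undoing the rounding of $w$ changes $g_w$ by at most $J^{-19}$. ∎

**Proof of Lemma 3.2.** For each $t$, there are at most $J^{100t}$ choices of $U$, of the data defining $H$, and of $v$ and $d$. Fix one choice and condition on $(a_i)_{i\in U}$. It suffices to bound each failure probability by $J^{-101t}$. By Parseval's identity, a function bounded by 1 has at most $J^{20}$ Fourier coefficients exceeding $J^{-10}$ in absolute value.

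For (a), join distinct $i,j\notin U$ if $|\mathsf EH\chi_i\chi_j|>J^{-10}$, and let $S$ be the set of non-isolated vertices. The stated inequality follows by expanding $g_c^2$. If $|S|>\delta t$, the graph contains a forest with $\lceil\delta t/2\rceil$ edges. The sums $a_i+a_j$ along a fixed forest are independent and uniform, so this has probability at most $(J^{22}2^{-k})^{\delta t/2}$.

For (b), reveal the $a_i$ in the support of $v$ one at a time, starting with $F=H$. If $|\mathsf EF\chi_i|>J^{-10}$, put $i$ in $S$ and leave $F$ unchanged. Otherwise multiply $F$ by $\mathbf e(v_i\chi_i)$; this multiplies its mean by $\cos2\pi v_i$, up to an error of $J^{-10}$. The probability that $|S|>\delta t$ is at most $(J^{21}2^{-k})^{\delta t}$.

For (c), use Lemma 3.1 with $B=101/\delta$. All three bounds suffice when $A$ is large. ∎

**Proof of Lemma 3.3.** By (7), we may assume that $\Lambda$ exceeds a large absolute constant. We also take $\|c\|=1$. Put $d=\lceil4\log\Lambda\rceil\le\log J$. Let $t$ be the largest power of two in $[t_l^*,t_l]$ with
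$$\theta^2\rho(t)^2\ge4C_0d;$$
it exists because $t_l^*$ qualifies. On $I=(t/2,t]$, the entries $\theta w_i$ satisfy the conditions of Lemma 3.1, the upper bound holding because $|w_i|\le2/\sqrt{t_0}$.

The layer may be much longer than $I$, so we first thin out its tail by a variant of Maurey's sampling argument. Let $t'=\min\{t_l,K^2t\}$. We claim that
$$\mathbf e(\theta W_l)=\zeta\cdot\mathsf E_v\,\mathbf e(g_v),\qquad1\le\zeta\le\Lambda,\tag{9}$$
for a random vector $v$ supported on $[1,t_l]$ that agrees with $\theta w$ on $[1,t']$ and, except with probability $2^{-t'}$, has at most $30t'$ further nonzero entries.

This is trivial if $t'=t_l$. Otherwise put $\alpha=|\theta w_{t'}|\le J^{-1/4}$. By (4) and the maximality of $t$,
$$\alpha^2t'\le\theta^2\rho(Kt)^2/K^2\le4C_0d/K^2 .$$
For $t'<i\le t_l$, choose $\xi_i\in[0,1]$ so that $z_i=1-\xi_i+\xi_i\mathbf e(\alpha)$ has argument $2\pi|\theta w_i|$. Independently let $v_i=\alpha\operatorname{sgn}(\theta w_i)$ with probability $\xi_i$, and $v_i=0$ otherwise. For both values $\chi=\pm1$,
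$$\mathsf E_v\,\mathbf e(v_i\chi)=|z_i|\,\mathbf e(\theta w_i\chi).$$
Comparing imaginary parts gives $\xi_i\le2|\theta w_i|/\alpha$, so $\sum\xi_i\le4t'$ by (4). Also $|z_i|^2\ge1-40\xi_i\alpha^2$. Hence $\zeta=\prod|z_i|^{-1}\le\exp(160\alpha^2t')\le\Lambda$. The Chernoff bound gives the assertion on the support, proving (9).

Fix a non-exceptional $v$. Then $H=H_{l-1}\mathbf e(g_v)$ is a probe on at most $31K^2t$ indices. Lemma 3.2(a) gives a set $S$ with $|S|\le t$ and
$$|\mathsf EHg_c^2|\le|\mathsf EH|+|\mathsf EHg_{c_S}^2|+J^{-9}.$$
Apply Lemma 3.2(c) to the vector $v_I$ and the two probes
$$H_{l-1}\mathbf e(g_{v_{\bar I}})\qquad\text{and}\qquad H_{l-1}\mathbf e(g_{v_{\bar I}})\,g_{c_S}^2/(4J).$$
Each involves at most $32K^2t$ indices, none in $I$. Together with (7), this gives
$$|\mathsf EH|\le2^{-d}p_{l-1}+J^{-10},\qquad|\mathsf EHg_{c_S}^2|\le2^{-d}p_{l-1}\mathcal N_{l-1}(c)+4J^{-9}.$$
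Divide by $p_{l-1}\ge1/J$, and use (9) and $2^{-d}\le\Lambda^{-4}$. ∎

**Proof of Lemma 3.4.** Let $t'=\min\{t_l,Dt_l^*\}$. Apply Lemma 3.2(b) to the probe $H_{l-1}\mathbf e(\theta W_{l-1})$ and the restriction of $\theta w$ to $(t_{l-1},t']$, obtaining $S$ with $|S|\le\delta t'$. Let $c$ be the restriction of $w$ to $S\cup(t',t_l]$. By (3) and (4),
$$\mathcal N_{l-1}(c)=O\bigl((\delta D)^{2\kappa}+K^3D^{-2}+\delta'\bigr)\rho_l^2\le\Lambda_0^{-8}\rho_l^2 .$$
By (7), deleting $g_c$ from $W_l$ changes $\mathsf E_{l-1}\mathbf e(\theta W_l)$ by at most $2\pi|\theta|\sqrt{\mathcal N_{l-1}(c)}\le2\pi\Lambda_0^{-3}$. By Lemma 3.2(b) and (8), what remains is, up to $o(1)$, the product of $\mathsf E_{l-1}\mathbf e(\theta W_{l-1})$ and
$$\prod_{i\in(t_{l-1},t']\setminus S}\cos2\pi\theta w_i=\exp\bigl(-2\pi^2\theta^2(\sigma_l^2-\|c\|^2)\bigr)+o(1).$$
Here we used that $\theta w_i\to0$ uniformly, by (3). Finally, $\theta^2\|c\|^2\le\Lambda_0^{-6}$. ∎

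## 4. Exponential sums

We deduce Lemma 3.1 from the existence of one structured generator. This generator is used only in the analysis.

**Theorem 4.1.** *There is an absolute constant $C$ such that, for all large integers $f$ and every power of two $r\in[2^{\sqrt f},2^f]$, some generator $G$ of length $r$ and dimension at most $Cf$ satisfies*
$$|\mathsf E\,\mathbf e(G[u])|\le C2^{-f}$$
*whenever at least $r/4$ entries of $u\in\mathbb R^r$ satisfy $\sqrt{Cf/r}\le|u_i|\le r^{-1/20}$.*

**Proof of Lemma 3.1.** The idea is to exchange the roles of the points $x$ and the vectors $a_i$ in a high moment, placing the sample points according to $G$.

Take $C_0=4C$ and $f=\max\{16,\lceil3B\rceil\}\log J$. Let $r$ be the power of two in $(tf/(16d),\,tf/(8d)]$, so that $t\le r\le J^2$. Let $G(z)=(\xi_j\cdot z)_{j=1}^r$, of dimension $k_0$, be given by Theorem 4.1. Take $A$ so large that $k_1=k-k_0\ge k_0+40f$.

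For an invertible linear map $\Phi:\mathbb F^{k_0}\times\mathbb F^{k_1}\to\mathbb F^k$ and a function $F$ with $|F|\le1$, put $m_F(\xi)=\mathsf E_xF(\Phi(\xi,x))$. For a random $\Phi$, Parseval's identity gives
$$\mathsf E_{\Phi,\xi}|m_F(\xi)-\mathsf EF|^2\le2^{-k_1}.$$
So with probability at least $\frac34$, every $m_F(\xi)$ is within $J^{-12}$ of $\mathsf EF$. In that case call $\Phi$ *good for $F$*.

Put $h=H\mathbf e(g_v)$, $\mu=\mathsf E|H|+J^{-10}$, and $X=\prod_{j=1}^r|m_h(\xi_j)|^2$. If (2) fails, then with probability at least $\frac12$ the map $\Phi$ is good for both $|H|$ and $h$, and so $X\ge(2^{-d-1}\mu)^{2r}$. Hence
$$\mathsf{Prob}\{\text{(2) fails}\}\le2\,(2^{-d-1}\mu)^{-2r}\max_{\Phi\text{ good for }|H|}\mathsf E_aX.\tag{10}$$

Fix such a $\Phi$ and use it as a coordinate system. Expand $X$ as an average over points $(\xi_j,x_j)$ and $(\xi_j,x_j')$. Averaging over $a_i=(z,a')$ produces the factor $\mathsf E_{a'}\mathsf E_z\,\mathbf e(G[u](z))$, where
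$$u_j=v_i\bigl((-1)^{a'\cdot x_j}-(-1)^{a'\cdot x_j'}\bigr).$$
The nonzero entries of $u$ have magnitude $2|v_i|$, which lies in the range of Theorem 4.1. Call $a'$ *light* if $a'\cdot(x_j+x_j')=1$ for fewer than $r/4$ indices $j$. If more than $2^{k_1/2}$ vectors are light, then at least $k_1/2$ linearly independent ones are. By Hoeffding's inequality, this has probability at most
$$2^{k_1^2}\mathrm e^{-rk_1/16}\le2^{-rk_1/16}$$
over the sample points. Otherwise each of the $t$ factors has modulus at most $C2^{-f}+2^{-k_1/2}\le2^{-0.9f}$. Since $m_{|H|}\le\mu$,
$$\mathsf E_aX\le\mu^{2r}2^{-0.9ft}+2^{-rk_1/16}.$$
Now $2r(d+1)\le ft/2$ and $2^{-d-1}\mu\ge J^{-12}$. So (10) is at most $2(2^{-0.4ft}+2^{-fr})\le J^{-Bt}$. ∎

It remains to prove Theorem 4.1. As in Naor and Naor [10] and Gopalan, Kane, and Meka [7], we amplify a constant amount of cancellation by reusing seeds. Here every step must also be $\mathbb F$-linear. Put
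$$\mathsf s(u)=\sin^2\pi u,\qquad\varphi(z)=z/(1+z).$$
The next two lemmas are proved in the appendices.

**Lemma 4.2.** *There is an absolute integer $C_1$ with the following property. For every $T=2^a$ with $a\ge1$, there are a generator $G$ of length $T$ and dimension at most $C_1a$, and a positive integer $h\le1+a/100$, such that for $\Gamma=136\,T/4^h$, all $u\in\mathbb R^T$, and all $M\ge1$,*
$$\mathsf E\,\varphi\bigl(M\mathsf s(G[u])\bigr)\ge\frac1{136\,T}\sum_i\varphi\bigl(\Gamma M\mathsf s(2^hu_i)\bigr).$$

Call linear maps $\pi_1,\dots,\pi_t:\mathbb F^E\to\mathbb F^{k}$ a *sampler* (for given $\epsilon$ and $f$) if, for all functions $F_j:\mathbb F^k\to[0,1]$,
$$\mathsf{Prob}\Bigl\{\sum_jF_j(\pi_jx)<\sum_j\mathsf EF_j-\epsilon t\Bigr\}\le2^{-f}.$$

**Lemma 4.3.** *There is an absolute constant $C_2\ge2$ such that, for fixed $\epsilon\in(0,1)$ and large $f$, a sampler with $E\le3C_1f$ exists whenever $t$ is a power of two and one of the following holds:*

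1. *$k\le C_1f$ and $\log t\ge\log^3f$;*
2. *$k\le\sqrt f$ and $t\ge f^{C_2}$;*
3. *$2^k\le\sqrt f$ and $t\ge8f/\epsilon^2$.*

**Proof of Theorem 4.1.** Choose powers of two $r=t_0>t_1>\dots>t_L$ as follows. Take $\log t_1=\lceil\log^3f\rceil$ and $\log t_2=\lceil C_2\log f\rceil$. Then descend in ratios of at most $f^{1/(2C_1)}$ to the least power of two $t_L\ge8f/\epsilon^2$. For large $f$, this can be done with $L$ at most an absolute constant $L_0$. Set $\epsilon=272^{-L_0}/8$.

Start from $u^{(0)}=u$. At stage $l$, divide $u^{(l-1)}$ into $t_l$ equal blocks. Let $G_l$, with parameters $h_l$ and $\Gamma_l\ge1$, be the generator of Lemma 4.2 of length $t_{l-1}/t_l$. Define $u^{(l)}_j$ by applying $G_l$ to block $j$ at the point $\pi_jx_l$, where $x_l$ is a fresh seed and the $\pi_j$ form a sampler. Case 1 of Lemma 4.3 serves the first stage, case 2 the second, and case 3 the rest. Finally, add the $t_L$ entries of $u^{(L)}$ with independent signs. The result is $G[u]$ for a generator $G$ of dimension $O(f)$.

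Put $M_l=\prod_{j>l}\Gamma_j$ and $d_l=1+\sum_{j>l}h_j$, and let $\Psi_l$ be the average over $i$ of $\varphi\bigl(M_l\,\mathsf s(2^{d_l}u^{(l)}_i)\bigr)$. We have $2^{d_0}\le2^{L+1}r^{0.01}$ and $M_0\ge4^{-d_0}r/t_L$. For an entry in the stated range, $2^{d_0}|u_i|\le\frac12$, and hence
$$M_0\,\mathsf s(2^{d_0}u_i)\ge ru_i^2/t_L\ge1$$
if $C$ is large. Thus $\Psi_0\ge\frac18$.

By Lemma 4.2 and the sampler property, $\Psi_l\ge\Psi_{l-1}/136-\epsilon$ except with probability $2^{-f}$. If no stage fails, induction gives $\Psi_l\ge272^{-l}/8$, and so $\sum_i\mathsf s(2u_i^{(L)})\ge\epsilon t_L\ge8f$. The average over the final signs then has modulus
$$\prod_i|\cos2\pi u_i^{(L)}|\le\exp\Bigl(-\tfrac12\sum_i\mathsf s(2u_i^{(L)})\Bigr)\le2^{-f}.$$
Altogether, $|\mathsf E\,\mathbf e(G[u])|\le(L+1)2^{-f}$. ∎

## Appendix A. Proof of Lemma 4.2

We alternate a product step with an amplification step, in the manner of [12]. Write $\psi_M(z)=z/(1+Mz)$ for $z\ge0$. Then
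$$\psi_M\circ\psi_{M'}=\psi_{M+M'},\qquad\psi_M(\gamma z)=\gamma\psi_{\gamma M}(z),\qquad\psi_M\Bigl(\sum_{i=1}^Tz_i\Bigr)\ge\sum_{i=1}^T\psi_{TM}(z_i),\tag{11}$$
the last by concavity. Say that a generator of length $T$ has *type* $(h,\beta)$ if $\Gamma=\beta T/4^h\ge1$ and
$$\mathsf E\,\psi_M(\mathsf s(G[u]))\ge4^{-h}\sum_i\psi_{\Gamma M}(\mathsf s(2^hu_i))$$
for all $u$ and all $M\ge1$. The property persists when $\beta$ increases. Since $M\psi_M(z)=\varphi(Mz)$, the lemma asks for type $(h,136)$.

*Independent signs.* Let $v=\sum\varepsilon_iu_i$ with independent uniform signs $\varepsilon_i$, and let $S=\sum\mathsf s(2u_i)$. We claim that
$$\mathsf E\,\psi_M(\mathsf s(v))\ge\tfrac14\psi_{17M}(S).\tag{12}$$
First,
$$m:=\mathsf E\,\mathsf s(v)=\tfrac12\Bigl(1-\prod\cos2\pi u_i\Bigr)\ge\tfrac12(1-\mathrm e^{-S/2})\ge\tfrac14\psi_{1/2}(S).$$
Next, $\mathsf E\,\mathsf s(v)^2\le64m^2$. This is clear if $m\ge\frac18$. Otherwise $S\le6m$ and the product of cosines is positive. Writing $u_i=r_i+n_i/2$ with integers $n_i$ and $|r_i|\le\frac14$, we see that $\sum n_i$ is even. Hence $v\equiv\sum\varepsilon_ir_i\pmod1$, and
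$$\mathsf E\,\mathsf s(v)^2\le3\pi^4\Bigl(\sum r_i^2\Bigr)^2\le3\pi^4(S/16)^2\le64m^2.$$
By Cauchy–Schwarz, $\mathsf E\psi_M(\mathsf s(v))\ge m^2/(m+64Mm^2)=\psi_{64M}(m)$. Now (12) follows from (11). In particular, the identity map on $\mathbb F^T$ has type $(1,68)$.

*Products.* If $G$ has type $(h,\beta)$, then the generator $(x,x')\mapsto(G(x)_i+G(x')_j)_{i,j}$ has type $(2h,\beta^2)$. To see this, apply the defining inequality first over $x$ and then over $x'$.

*Amplification.* Let $G$ have length $T$, dimension $k$, and type $(h,\beta)$. Let $d\ge1$ be an integer, and let $t\ge\beta d$ be a power of two. We construct a generator of length $tT$ and type $(h+1,136)$.

Put $q=\max\{\lceil k/d\rceil,\log t\}$. In $V=\mathrm{GF}(2^q)^{d+1}$, take the $t$ lines spanned by $(1,\alpha_j,\dots,\alpha_j^d)$ for distinct $\alpha_j$. Let $\pi_j:V\to\mathbb F^k$ be an $\mathbb F$-linear surjection that vanishes on the $j$th line. Any $d+1$ of the lines span $V$, so a nontrivial character is trivial on at most $d$ of them. By Parseval and Cauchy–Schwarz, real functions $F_j$ of $\pi_jx$ therefore satisfy
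$$\mathsf E\Bigl(\sum F_j\Bigr)^2\le d\sum\mathsf EF_j^2+t\sum(\mathsf EF_j)^2.\tag{13}$$

Given input blocks $u_1,\dots,u_t\in\mathbb R^T$, put $v_j=G[u_j](\pi_jx)$ and output $v=\sum\varepsilon_jv_j$ with fresh signs. The dimension is $(d+1)q+t$.

Let $z_j=\mathsf s(2v_j)$, $M'=17M$, and $m_j=\mathsf E\psi_{M'd}(z_j)$. Take $F_j=\psi_{M'd}(z_j)/(1+M'tm_j)$. Completing the square and using Cauchy–Schwarz gives, pointwise,
$$\psi_{M'}\Bigl(\sum z_j\Bigr)\ge2\sum F_j-\sum\frac{F_j^2}{z_j}-M'\Bigl(\sum F_j\Bigr)^2,$$
where terms with $z_j=0$ are omitted. Take expectations, and use (13) and the identity $\psi_{M'd}(z)^2(1/z+M'd)=\psi_{M'd}(z)$. This yields
$$\mathsf E\,\psi_{M'}\Bigl(\sum z_j\Bigr)\ge\sum\psi_{M't}(m_j).$$
By the type of $G$, we have $m_j\ge4^{-h}\sum_i\psi_{\Gamma M'd}(\mathsf s(2^{h+1}u_{j,i}))$. So (11) and (12) give
$$\mathsf E\,\psi_M(\mathsf s(v))\ge4^{-h-1}\sum_{j,i}\psi_{\Gamma'M}(\mathsf s(2^{h+1}u_{j,i})),$$
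where $\Gamma'=17(tT/4^h+\Gamma d)\le136\,tT/4^{h+1}$, as required.

*Recursion.* For $a\le a_0$, a large absolute constant, use the identity map. For $a>a_0$, put $d=\lceil a^{1/3}\rceil$, and let $t$ be the least power of two with $t\ge136^2d$ and $\log t\equiv a\pmod2$. Then $a'=(a-\log t)/2$ lies in $[a/3,a/2]$. Take the generator for $a'$, form its product with itself, and amplify. The parameter $h$ and the dimension $k$ satisfy
$$\frac{h(a)+1}a\le\frac{h(a')+1}{a'},\qquad\frac{k(a)}a\le(1+a^{-1/3})\frac{k(a')}{a'}+O(a^{-1/2}).$$
The arguments decrease geometrically and end in $(a_0/3,a_0]$. Hence $k(a)=O(a)$, and $h(a)\le6a/a_0\le a/100$ for $a>a_0$. ∎

## Appendix B. Proof of Lemma 4.3

We use the strong linear extractors of Trevisan [14] and Raz, Reingold, and Vadhan [11]. For large $k$, fixed $\epsilon$, and $2k\le e\le E$, they provide linear maps $\pi_1,\dots,\pi_t:\mathbb F^E\to\mathbb F^k$, with $t$ a power of two and
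$$\log t=O\Bigl(\frac{\log^2(E/\epsilon)}{\log(e/k)}\Bigr),$$
that have the following property. If $x$ is uniform on a set of size at least $2^e$ and $j$ is an independent uniform index, then $(j,\pi_jx)$ is within total variation distance $\epsilon$ of uniform. Consequently, fewer than $2^e$ points $x$ violate the sampler inequality for any given tests.

Take $E=e+f$. In case 1 use $k=C_1f$ and $e=2k$, which gives $\log t=O(\log^2f)$. In case 2 use $k=\lfloor\sqrt f\rfloor$ and $e=f$, which gives $\log t=O(\log f)$ with an absolute constant once $f\ge1/\epsilon$. Smaller $k$ is obtained by projection, and larger $t$ by repeating the maps.

In case 3 we follow the argument of Zyablov and Pinsker [15]. Take $E=2f$ and choose the maps independently at random. Round the tests down to multiples of $\epsilon/2$, leaving at most $(3/\epsilon)^{t\sqrt f}$ families of tests. If more than $2^f$ points violate the sampler inequality, then $f$ linearly independent points violate it for the rounded tests, with $\epsilon/2$ in place of $\epsilon$. For a fixed tuple of independent points, all $tf$ images are independent and uniform. By Hoeffding's inequality, the failure probability is at most
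$$2^{2f^2}(3/\epsilon)^{t\sqrt f}\exp(-\epsilon^2tf/2)<1.\qquad∎$$
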